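\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tau_{\eps}}
\newcommand{\reps}{\rho_{\eps}}
\newcommand{\geps}{\gamma_{\eps}}
\newcommand{\ueps}{u_{\eps}}
\newcommand{\peps}{\varphi_{\eps}}
\newcommand{\Leps}{L_{\eps}}
\newcommand{\mom}[1]{\langle{#1}\rangle_{\eps}}
\newcommand{\norm}[1]{\|{#1}\|_{\eps}}

\begin{document}
\title{Kramers' formula for chemical reactions\\ by means of a single moment balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herrmann and Niethammer on the high activation
energy limit of the Fokker-Planck equation with double-well potential. It tests the
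equation with one explicit function and requires neither gradient estimates nor compactness
nor spectral theory.
\end{abstract}

\section{Introduction}

Kramers \cite{Kra} modelled a chemical reaction as the passage of a Brownian particle over an
energy barrier and computed its rate when the barrier is high. Peletier, Savar\'e and Veneroni
\cite{PSV} justified the resulting rate equation by $\Gamma$-convergence, and proofs within the
Wasserstein framework were then given by Herrmann and Niethammer \cite{HN} and by Arnrich et al
\cite{AMPSV}. The purpose of this note is to show that the theorem of \cite{HN} follows from
integration by parts, the Cauchy-Schwarz inequality, and two Gaussian integrals.

We work in the setting of \cite{HN}. The potential $H:\R\to[0,\infty)$ is smooth and even, with
$H'<0$ on $(0,1)$, $H'>0$ on $(1,\infty)$, and
\begin{align*}
H(1)=0,\qquad H(0)=H(2)=1,\qquad H''(0)<0<H''(1).
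\end{align*}
Kramers' time scale and rate constant are
\begin{align*}
\teps:=\eps^{-2}e^{-1/\eps^2},\qquad k:=\pi^{-1}\sqrt{|H''(0)|\,H''(1)},
\end{align*}
and on this time scale the Fokker-Planck equation reads
\begin{align}\label{FP}
\teps\partial_t\reps=\partial_x\big(\partial_x\reps+\eps^{-2}\reps H'\big),
\qquad x\in\R,\ t>0.
\end{align}
A solution is a family of probability densities $\reps(t,\cdot)$ that is smooth and satisfies
\eqref{FP} for $t>0$, and attains its initial datum $\reps^0$ in $L^1(\R)$. The equilibrium and
the relative density are denoted by
\begin{align*}
\geps:=Z_\eps^{-1}e^{-H/\eps^2},\qquad Z_\eps:=\int_\R e^{-H/\eps^2}\,dx,\qquad
\ueps:=\reps/\geps.
\end{align*}
As is implicit in \cite{HN}, we suppose that $Z_{\eps_0}<\infty$ for some $\eps_0>0$, and we
consider $\eps\leq\eps_0$.

\begin{thm}\label{T.1}
Let $\reps$ be solutions to \eqref{FP} whose initial data converge weakly$\star$ to a
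probability measure $\rho^0$ and satisfy
\begin{align}\label{data}
\int_\R\geps|\ueps^0|^2\,dx\leq C
\end{align}
with $C$ independent of $\eps$. Let $u$ be the solution to
\begin{align}\label{limit}
\dot u=-k(u-1),\qquad u(0)=2\rho^0\big((0,\infty)\big).
\end{align}
Then, for each bounded Borel function $f$ that is continuous at $\pm1$, we have
\begin{align}\label{claim}
\int_\R f\reps(t,\cdot)\,dx\quad\xrightarrow{\eps\to0}\quad
\tfrac12u(t)f(1)+\tfrac12\big(2-u(t)\big)f(-1)
\end{align}
uniformly in $t\in[0,\infty)$. In particular, $\reps(t,\cdot)$ converges weakly$\star$ to
$\frac12\big(u(t)\delta_{+1}+(2-u(t))\delta_{-1}\big)$ for all $t\geq0$.
\end{thm}

This contains \cite[Theorem 1.1]{HN}, which assumes in addition that
$\int\geps|\partial_x\ueps^0|^2\,dx\leq C\teps$ and $\ueps^0\geq c>0$. (The statement there
points to the equation in unscaled time, but \eqref{FP} is the one that is meant and treated.)

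The most direct earlier proofs that we know are those of Evans and Tabrizian \cite{ET} and of
Herrmann and Niethammer \cite{HN2}. In one dimension both test the equation with a truncated
primitive of $1/\geps$. This produces \emph{point values} of $\ueps$, so one has to show that
$\ueps$ is almost constant in each well. That step rests on gradient estimates and compactness in
\cite{ET}, and on mass-dissipation estimates and the energy balance in \cite{HN2}. Michel and
Zworski \cite{MZ}, who also obtain uniformity in time, use instead a spectral gap for the Witten
Laplacian. The proof below has no such step, because it involves only \emph{integrals} of
$\reps$ against bounded functions.

Our test function solves a Poisson equation with sources in the wells, and this idea is not new.
It was used for the multi-dimensional problem in \cite{ET,ST}, together with gradient estimates and
compactness. The form we need is that of Landim and Seo \cite{LS} and Rezakhanlou and Seo \cite{RS},
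who combine it with tightness and a martingale problem for the trace process. The
survey \cite{Seo} describes this method, and also uses H\"older's inequality to bound the
time spent outside the wells. The explicit solution is a variant of the classical formula for mean
first passage times, see \cite{Ber}. What we add is the observation that this function and the
$L^2$-bound alone turn \eqref{FP} into a scalar linear ODE with uniformly small error.

Section~\ref{S.moments} introduces the test function, and Section~\ref{S.estimates} provides two
elementary lemmas. In Section~\ref{S.limit} we prove Theorem~\ref{T.1} and recover
the variational formulation of the limit given in \cite{HN}.

\section{Moments and approximate eigenfunctions}\label{S.moments}

We abbreviate
\begin{align*}
\mom{f}(t):=\int_\R f\reps(t,\cdot)\,dx,\qquad
\norm{f}^2:=\int_\R f^2\geps\,dx,\qquad
\Leps f:=\frac{\partial_x(\geps\partial_xf)}{\teps\geps},
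\end{align*}
so that \eqref{FP} becomes $\partial_t\ueps=\Leps\ueps$ and moments evolve according to
$\frac{d}{dt}\mom{\psi}=\mom{\Leps\psi}$. The moment of a function with $\Leps\psi=-k\psi$ would
decay like $e^{-kt}$, which is the behaviour that \eqref{limit} predicts for $u-1$. It is
enough to satisfy this eigenvalue equation up to a small error in $\norm{\cdot}$.

To this end we fix a smooth odd function $s$, independent of $\eps$, such that
\begin{align*}
s(1)=1,\qquad 0\leq s\leq1\ \text{ on }[0,\infty),\qquad
s(x)=0\ \text{ unless }\ \tfrac12<|x|<\tfrac32,
\end{align*}
and define
\begin{align}\label{phi}
\peps(x):=k\teps\int_0^x\frac1{\geps(y)}\int_y^\infty s(z)\geps(z)\,dz\,dy.
\end{align}
Since $s\geps$ is odd, the inner integral is an even and nonnegative function of $y$. It equals its
maximum for $|y|\leq\frac12$ and vanishes for $|y|\geq\frac32$. Hence $\peps$ is smooth, odd and
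nondecreasing, and $\peps'$ has compact support. Differentiating \eqref{phi} gives
\begin{align}\label{poisson}
\Leps\peps=-ks,
\end{align}
and Lemma~\ref{L.2} below shows that $\peps$ is close to $s$.

\section{A priori estimate and asymptotics}\label{S.estimates}

\subsection{Rigorous form of the moment balance}

We need two standard facts about \eqref{FP} for fixed $\eps$, which result from testing with $\ueps$
and with $\psi$. The proof serves only to exclude contributions from $x=\pm\infty$.

\begin{lem}\label{L.1}
For all $t\geq0$ and each smooth $\psi$ such that $\psi'$ has compact support we have
\begin{align*}
\norm{\ueps(t,\cdot)}\leq\norm{\ueps^0},\qquad\qquad
\mom{\psi}(t)-\mom{\psi}(0)=\int_0^t\mom{\Leps\psi}(\sigma)\,d\sigma.
\end{align*}
\end{lem}

\begin{proof}
For $M>0$ let $w:=M\ueps/(M+\ueps)$. This is a bounded, Lipschitz and concave function of
$\ueps\geq0$, so $\partial_tw\geq\Leps w$. Let $\chi_R:=\chi(\cdot/R)$, where
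$0\leq\chi\in C_c^\infty(\R)$ equals $1$ near the origin. Since $\geps$ is bounded and piecewise
monotone, $\geps'$ is integrable, and thus $\geps\Leps\chi_R\to0$ in $L^1(\R)$ as $R\to\infty$.
Suppose first that $\psi\geq0$. We test the inequality for $w$ with $\geps\psi\chi_R$, use that
$\Leps(\psi\chi_R)=\Leps\psi+\psi\Leps\chi_R$ for large $R$, and let $R\to\infty$. This gives
\begin{align}\label{super}
\Big[\int_\R\psi w\geps\,dx\Big]_0^t\geq\int_0^t\!\!\int_\R(\Leps\psi)\,w\geps\,dx\,d\sigma.
\end{align}
For $\psi=1$, conservation of mass and \eqref{super} show that $\int M(\ueps-w)\geps\,dx$ does
not exceed its initial value. Since $M(\ueps-w)=\ueps w$ increases to $\ueps^2$ as $M\to\infty$, the
first claim follows. Letting $M\to\infty$ in \eqref{super} we obtain the second claim with `$\geq$'.
Neither side of that claim changes if we add a constant to $\psi$, so the inequality holds for $\psi$ of
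either sign and is therefore an equality.
\end{proof}

By \eqref{data} and the Cauchy-Schwarz inequality we conclude that
\begin{align}\label{CS}
\sup_{t\geq0}\big|\mom{f}(t)\big|\leq\sqrt C\,\norm{f}
\end{align}
for all bounded Borel functions $f$. This is our only estimate for $\reps$.

\subsection{Leading order behaviour of $\geps$ and $\peps$}

\begin{lem}\label{L.2}
As $\eps\to0$ we have
\begin{enumerate}
\item[\rm(i)] $\norm{f}\to0$ for each bounded Borel function $f$ that vanishes and is
continuous at $\pm1$,
\item[\rm(ii)] $\norm{\peps-s}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $h>0$ we have $Z_\eps\geq|\{H<h\}|\,e^{-h/\eps^2}$ and hence
\begin{align*}
\int_{\{H\geq2h\}}\geps\,dx\leq\frac{Z_{\eps_0}\,e^{2h/\eps_0^2}}{|\{H<h\}|}\,e^{-h/\eps^2}
\quad\xrightarrow{\eps\to0}\quad0.
\end{align*}
This proves (i), because the sets $\{H<2h\}$ shrink to $\{-1,1\}$ as $h\to0$.

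The properties of the inner integral in \eqref{phi} imply
\begin{align*}
kA_\eps(\tfrac12)B_\eps\leq\peps(x)\leq kA_\eps(\tfrac32)B_\eps\qquad\text{for all }x\geq\tfrac12,
\end{align*}
where, for $0<r\leq\frac32$,
\begin{align*}
A_\eps(r)&:=\frac1\eps\int_0^re^{(H(y)-1)/\eps^2}\,dy
&&\xrightarrow{\eps\to0}\quad\int_0^\infty e^{-|H''(0)|\xi^2/2}\,d\xi=\sqrt{\frac{\pi}{2|H''(0)|}},\\
B_\eps&:=\frac1\eps\int_{1/2}^{3/2}s(z)\,e^{-H(z)/\eps^2}\,dz
&&\xrightarrow{\eps\to0}\quad\int_\R e^{-H''(1)\xi^2/2}\,d\xi=\sqrt{\frac{2\pi}{H''(1)}}.
\end{align*}
Here we substituted $y=\eps\xi$ and $z=1+\eps\xi$. Dominated convergence applies since
$1-H(x)\geq\kappa x^2$ and $H(x)\geq\kappa(x-1)^2$ on $[0,\frac32]$ for some $\kappa>0$. The product of
the two limits is $1/k$, so $\theta_\eps:=\sup_{x\geq1/2}|\peps(x)-1|$ tends to $0$. As $\peps$ is
odd and monotone, we have
\begin{align*}
|\peps-s|\leq\theta_\eps+\big(1-|s|\big)\qquad\text{on }\R,
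\end{align*}
and (ii) follows from (i) with $f=1-|s|$.
\end{proof}

\section{Passing to the limit in the moment balance}\label{S.limit}

\begin{proof}[Proof of Theorem~\ref{T.1}]
Lemma~\ref{L.1} and \eqref{poisson} yield
\begin{align*}
\frac{d}{dt}\mom{\peps}+k\mom{\peps}=k\mom{\peps-s},
\end{align*}
while $r_\eps:=\sup_{t\geq0}|\mom{\peps-s}(t)|$ tends to $0$ by \eqref{CS} and
Lemma~\ref{L.2}(ii). Integrating this ODE we find
$|\mom{\peps}(t)-e^{-kt}\mom{\peps}(0)|\leq(1-e^{-kt})r_\eps$, and therefore
\begin{align}\label{key}
\sup_{t\geq0}\big|\mom{s}(t)-e^{-kt}\mom{s}(0)\big|\leq2r_\eps.
\end{align}
Moreover, $\mom{s}(0)$ converges to $m:=\int s\,d\rho^0$ by assumption.

Given $f$ as in the theorem, let $a:=\frac12\big(f(1)+f(-1)\big)$ and
$b:=\frac12\big(f(1)-f(-1)\big)$. The function $f-a-bs$ vanishes at $\pm1$, so \eqref{CS},
Lemma~\ref{L.2}(i) and \eqref{key} give
\begin{align*}
\mom{f}(t)=a+b\mom{s}(t)+\mom{f-a-bs}(t)\quad\xrightarrow{\eps\to0}\quad a+b\,m\,e^{-kt}
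\end{align*}
uniformly in $t\geq0$. This is \eqref{claim} with $u(t)=1+me^{-kt}$. Taking $t=0$ we see that
$\rho^0=\frac12\big(u(0)\delta_{+1}+(2-u(0))\delta_{-1}\big)$, so this function $u$ is the solution to
\eqref{limit}.
\end{proof}

In \cite[Theorem 4.1]{HN} the result is also expressed as a Rayleigh principle for the energy
and the metric tensor
\begin{align*}
E(u):=\tfrac12\big(u\ln u+(2-u)\ln(2-u)\big),\qquad
g_u(v,\tilde v):=\frac{v\tilde v}{2k(u-1)}\ln\frac{u}{2-u},
\end{align*}
where $0<u<2$ and $g_1(v,\tilde v):=v\tilde v/k$. Our argument does not address the convergence of
the Wasserstein structures themselves, which is studied in \cite{HN,AMPSV}, but it does give this
version of the theorem.

\begin{cor}
Suppose in addition that $\ueps^0\geq c>0$. Then, for each $0<T<\infty$, the function $\dot u$
minimizes $\int_0^T\big(\frac12g_u(v,v)+DE(u)v\big)\,dt$ among all $v\in L^2([0,T])$.
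\end{cor}

\begin{proof}
Applying \eqref{claim} at $t=0$ to the indicator functions of the two half-lines we get
$c\leq u(0)\leq2-c$. Since $u(t)$ lies between $u(0)$ and $1$, it stays in a compact subset of $(0,2)$.
By \eqref{limit} we have $DE(u)v=-g_u(\dot u,v)$, so the integrand equals
$\frac12g_u(v-\dot u,v-\dot u)-\frac12g_u(\dot u,\dot u)$.
\end{proof}

\end{document}
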